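\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\bx}{\mathbf x}
\newcommand{\hx}{\hat{\mathbf x}}
\newcommand{\one}{\mathbf 1}
\newcommand{\CD}{\mathcal D}
\newcommand{\CB}{\mathcal B}
\newcommand{\SH}{\mathsf H}
\newcommand{\SL}{\mathsf L}
\newcommand{\SC}{\mathsf C}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[One-particle density matrix]
{A short proof of the analyticity of the one-particle density matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hearnshaw and Sobolev that the
one-particle density matrix of a molecular eigenfunction is real analytic
off the nuclei and the diagonal. After a local change of variables the
eigenfunction solves an equation with an invertible operator and a fixed
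right-hand side, and the theorem follows from the Neumann series.
\end{abstract}

\maketitle

\section{Introduction}

Consider $N$ electrons with coordinates
$\bx=(x_1,\dots,x_N)\in\R^{3N}$, moving in the field of $N_0$ nuclei with
charges $Z_l>0$, clamped at the points $R_l\in\R^3$. Their Hamiltonian is
the operator $H=-\Delta+V$ with domain $\SH^2(\R^{3N})$, where
\begin{equation}\label{eq:coulomb}
V(\bx)=-\sum_{k=1}^N\sum_{l=1}^{N_0}\frac{Z_l}{|x_k-R_l|}
+\sum_{1\le j<k\le N}\frac1{|x_j-x_k|}.
\end{equation}
Let $\psi\in\SH^2(\R^{3N})$ satisfy $H\psi=E\psi$. We assume no symmetry of
$\psi$, and the eigenvalue $E$ may be embedded in the essential spectrum.
Writing $\hx=(x_2,\dots,x_N)$, we study the \textit{one-particle density
matrix}
\begin{equation}\label{eq:den}
\gamma(x,y)=\int_{\R^{3N-3}}\psi(x,\hx)\overline{\psi(y,\hx)}\,d\hx,
\qquad x,y\in\R^3.
\end{equation}
The full density matrix is a sum of $N$ such terms, one for each electron,
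and these differ only in the numbering of the variables.

The function $\psi$ is locally Lipschitz, but in general it has cusps where
particles collide \cite{Kato}. Nevertheless, Fournais, M.~and
T.~Hoffmann-Ostenhof and \O stergaard S\o rensen \cite{FHOS} showed that the
density $\rho(x)=\gamma(x,x)$ is real analytic off the nuclei. A second proof
was given by Jecko \cite{Jecko}. The corresponding result for $\gamma$ is due
to Hearnshaw and Sobolev \cite[Theorem 1.1]{HS}.

\begin{thm}\label{thm:main}
The function \eqref{eq:den} is real analytic, jointly in $x$ and $y$, on
\[
\CD_0=\{(x,y)\in\R^3\times\R^3:\ x\ne y,\ \ x,y\notin\{R_1,\dots,R_{N_0}\}\}.
\]
\end{thm}

Two proofs of this theorem are available. The one in \cite{HS} estimates the
derivatives of $\psi$ along clusters of particles by induction on their order.
A second induction, over a partition of unity, transfers the bounds to
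$\gamma$. The proof of Jecko and No\^us \cite{JN}, which also covers
many-particle density matrices, replaces the clusters by a change of variables
due to Hunziker \cite{Hunziker}. It then needs an elliptic regularity theorem
for operator-valued coefficients, in which smoothness is obtained from a
pseudodifferential parametrix and analyticity from inductive bounds on all
derivatives. Recently Lauritsen, Lewin and Oldenburg \cite{LLO} found a simple
argument for $\rho$ when the external potential is analytic everywhere. As they
point out, it applies neither to point nuclei nor to $\gamma$.

Our aim is to prove Theorem \ref{thm:main} with no regularity theorem, no
induction and no estimates for derivatives of $\psi$. Let us describe the
argument. Fix $(a,b)\in\CD_0$ and a small $r>0$. For small
$w=(s,t)\in\R^3\times\R^3$ we take a diffeomorphism $F_w$ of $\R^{3N}$ which
shifts the electrons very close to $a$ by $s$, shifts those very close to $b$
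by $t$, and is the identity on the set
\begin{equation}\label{eq:G}
G=\{\bx\in\R^{3N}:\ |x_j-a|\ge r,\ |x_j-b|\ge r\ \text{ for all } j\}.
\end{equation}
The function $\psi_w=\psi\circ F_w$ solves an equation $(H_w-E)\psi_w=0$,
where $H_w$ is analytic in $w$ and $H_0=H$. This equation cannot be solved for
$\psi_w$, since $H-E$ is not invertible. But $\psi_w=\psi$ on $G$, and so
\begin{equation}\label{eq:key}
(H_w-E+r^{-1}\one_G)\,\psi_w=r^{-1}\one_G\,\psi .
\end{equation}
Now the right-hand side is independent of $w$. Moreover, the complement of $G$
is a union of $2N$ thin tubes, so Hardy's inequality makes the operator on the
left invertible. Hence $\psi_w$ is analytic in $w$, and so is
$\gamma(a+s,b+t)$.

The use of a local deformation comes from \cite{Hunziker}, and its application
to densities from \cite{Jecko,JN}. Deducing the analyticity of a solution from
its dependence on an artificial parameter is the ``parameter trick'' of Masuda
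\cite{Masuda} and Angenent \cite{Angenent}; it was combined with localized
translations by Escher, Pr\"uss and Simonett \cite{EPS}. The step that we add is
\eqref{eq:key} together with Lemma \ref{lem:inv}, which makes this trick
applicable to the many-body problem.

The plan is as follows. In Sect.~\ref{sect:main} we formulate the theorem for
the whole class of potentials treated in \cite{HS}, and prove the invertibility
lemma. The map $F_w$ is built in Sect.~\ref{sect:cutoff}.
Sect.~\ref{sect:reg} shows that $\psi_w$ is analytic, and
Sect.~\ref{sect:proof} completes the proof.

We end the introduction with some conventions.

\textit{Spaces.} Unless another set is indicated, $\SL^p$ and $\SH^k$ are the
Lebesgue and Sobolev spaces on $\R^{3N}$, and $\|\cdot\|$ is the $\SL^2$-norm.
We write $\CB(X,Y)$ for the bounded operators from $X$ to $Y$, $B(a,r)$ for an
open ball in $\R^3$, and $\one_G$ for the indicator function of $G$. If $N=1$,
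then $\SL^2(\R^{3N-3})$ means $\mathbb C$.

\textit{Restrictions.} For $u\in\SC_0^\infty(\R^{3N})$, the Sobolev inequality
$\sup|v|\le C\|v\|_{\SH^2(\R^3)}$ in the first variable gives
\begin{equation}\label{eq:trace}
\sup_{x\in\R^3}\|u(x,\cdot\,)\|_{\SL^2(\R^{3N-3})}\le C\|u\|_{\SH^2}.
\end{equation}
By density, every $u\in\SH^2$ has a representative which satisfies
\eqref{eq:trace} and for which $x\mapsto u(x,\cdot\,)\in\SL^2(\R^{3N-3})$ is
continuous. We always use this representative; for continuous $u$ it gives the
usual restriction. In particular, \eqref{eq:den} is defined at every point.

\textit{Analyticity.} A function of $w\in\R^6$ with values in a Banach space is
called \textit{analytic} if near $w=0$ it equals a power series $\sum_m c_mw^m$
with $\|c_m\|\le C^{1+|m|}$. Bounded real-linear and bilinear operations
preserve analyticity. So does inversion: if $K_w$ is analytic with values in
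$\CB(X,Y)$, or in a unital Banach algebra, and $K_0$ is invertible, then
\begin{equation}\label{eq:neumann}
K_w^{-1}=\sum_{n\ge0}\big(K_0^{-1}(K_0-K_w)\big)^nK_0^{-1}
\end{equation}
exists for small $w$ and is analytic.

\section{The main result}\label{sect:main}

\subsection{General potentials}
We work with the potential
\begin{equation}\label{eq:genpot}
V(\bx)=\sum_{k,l}V_{k,l}(x_k-R_l)+\sum_{k\ne j}W_{k,j}(x_k-x_j).
\end{equation}
Each of the functions $U=V_{k,l},\,W_{k,j}$ is assumed to be smooth on
$\R^3\setminus\{0\}$ and to satisfy
\begin{gather}
\|Uv\|_{\SL^2(\R^3)}\le C\|v\|_{\SH^1(\R^3)},\qquad v\in\SH^1(\R^3),
\label{eq:form}\\
\sup_{|z|>\varepsilon}|\partial^mU(z)|\le A^{1+|m|}\,m!,
\qquad m\in\mathbb N_0^3,\label{eq:potan}
\end{gather}
for every $\varepsilon>0$, with some $A=A(\varepsilon)$. These are the
hypotheses of \cite[Theorem 2.2]{HS}. There $m!$ is replaced by
$(1+|m|)^{|m|}$, which is equivalent, since
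$m!\le(1+|m|)^{|m|}\le e\,(3e)^{|m|}m!$.

\begin{thm}\label{thm:main1}
Let $V$ be given by \eqref{eq:genpot}, with \eqref{eq:form} and
\eqref{eq:potan} satisfied. If $\psi\in\SH^2$ and $(-\Delta+V)\psi=E\psi$, then
the function \eqref{eq:den} is real analytic on $\CD_0$.
\end{thm}

This contains Theorem \ref{thm:main}. Indeed, for $U(z)=|z|^{-1}$ the bound
\eqref{eq:form} is Hardy's inequality \cite[p.~169]{RS},
\[
\big\||z|^{-1}v\big\|_{\SL^2(\R^3)}\le2\|\nabla v\|_{\SL^2(\R^3)},
\]
and \eqref{eq:potan} follows from Cauchy's estimates for the holomorphic
function $\zeta\mapsto(\zeta\cdot\zeta)^{-1/2}$ on the complex ball
$|\zeta-z|<|z|/4$.

From now on $H=-\Delta+V$ and $\psi$ are as in Theorem \ref{thm:main1}, and a
point $(a,b)\in\CD_0$ is fixed.

\subsection{An invertible operator}
Let $G$ be the set \eqref{eq:G}.

\begin{lem}\label{lem:inv}
For all sufficiently small $r>0$ the operator $H-E+r^{-1}\one_G$ is an
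isomorphism of $\SH^2$ onto $\SL^2$.
\end{lem}

\begin{proof}
Write this operator as $-\Delta+r^{-1}+Y$ with $Y=V-E-r^{-1}(1-\one_G)$. By the
definition of $G$,
\[
0\le r^{-1}(1-\one_G)\le\sum_{j=1}^N\Big(\frac1{|x_j-a|}+\frac1{|x_j-b|}\Big).
\]
Applying \eqref{eq:form} and Hardy's inequality in one variable at a time, we
get $\|Yu\|\le C_0\|u\|_{\SH^1}$ with $C_0$ independent of $r$. For $r\le1$ the
Fourier transform gives
$\|(-\Delta+r^{-1})^{-1}f\|_{\SH^1}\le r^{1/2}\|f\|$. Thus
$Y(-\Delta+r^{-1})^{-1}$ has norm at most $C_0r^{1/2}$ on $\SL^2$. As soon as
$C_0r^{1/2}<1$, both factors in the product
$\big(I+Y(-\Delta+r^{-1})^{-1}\big)(-\Delta+r^{-1})$ are isomorphisms.
\end{proof}

We fix an $r$ for which the lemma holds and
\begin{equation}\label{eq:r}
|a-b|\ge2r,\qquad |a-R_l|\ge2r,\qquad |b-R_l|\ge2r\quad\text{for all } l,
\end{equation}
and we set $\delta=r/(4N+6)$.

\section{Cut-off functions}\label{sect:cutoff}

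Condition \eqref{eq:potan} gives no control of the derivatives of $U$ near the
origin. We therefore make nearby electrons move together. This is the principle
behind the cluster derivatives of \cite{FHOS,HS}; translations that depend on
the configuration and move clusters rigidly also occur in statistical
mechanics \cite{Richthammer}. For the Coulomb potential one can omit the next
lemma and use an ordinary cut-off, see Remark \ref{rem:coulomb}.

\begin{lem}\label{lem:cut}
There are smooth functions $\alpha_1,\dots,\alpha_N:\R^{3N}\to[0,1]$, with all
derivatives bounded, such that
\begin{enumerate}
\item[(i)] $\alpha_j(\bx)=1$ if $|x_j-a|\le\delta$, and $\alpha_j(\bx)=0$ if
$|x_j-a|\ge r$;
\item[(ii)] $\alpha_j(\bx)=\alpha_k(\bx)$ if $|x_j-x_k|\le\delta$;
\item[(iii)] $\alpha_j(x,\hx)=\alpha_j(a,\hx)$ for $j\ge2$, if
$|x-a|\le\delta$ or $|x-a|\ge r$.
\end{enumerate}
\end{lem}

\begin{proof}
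Take a smooth $\theta:\R\to[0,1]$ which equals $0$ on $[-\delta,\delta]$ and
$1$ outside $(-2\delta,2\delta)$. For $\nu=1,\dots,N+1$ put
\[
B_\nu=B(a,4\nu\delta),\qquad
p_\nu(\bx)=\prod_{k=1}^N\theta\big(|x_k-a|-4\nu\delta\big).
\]
The $k$th factor equals $1$ unless $x_k$ lies in the open
$2\delta$-neighbourhood of the sphere $\partial B_\nu$. These $N+1$ shells are
disjoint, so one of them contains none of the points $x_1,\dots,x_N$. Hence
$p=\sum_\nu p_\nu\ge1$, and we can define
\[
\alpha_j(\bx)=\frac1{p(\bx)}\sum_{\nu=1}^{N+1}p_\nu(\bx)\,\one_{B_\nu}(x_j).
\]
If $p_\nu(\bx)\ne0$, then $x_j$ is at a distance greater than $\delta$ from
$\partial B_\nu$. This proves (ii). It also shows that
$p_\nu(\bx)\one_{B_\nu}(x_j)$, like $p_\nu$, is a product of smooth functions
of the single variables $x_k$, each constant outside a ball. So $\alpha_j$ is
smooth with bounded derivatives. Finally, all the spheres and shells lie in
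$\{z:2\delta<|z-a|<r\}$, which gives (i) and (iii).
\end{proof}

Let $\beta_1,\dots,\beta_N$ be the same functions with $b$ in place of $a$. For
$w=(s,t)\in\R^3\times\R^3$ define maps of $\R^{3N}$ and $\R^{3N-3}$ by
\begin{align*}
F_w(\bx)&=\big(x_j+\alpha_j(\bx)s+\beta_j(\bx)t\big)_{j=1}^N,\\
\widehat F_w(\hx)&=\big(x_j+\alpha_j(a,\hx)s+\beta_j(b,\hx)t\big)_{j=2}^N.
\end{align*}
We take $w$ so small that their Jacobi matrices $F_w'$ and $\widehat F_w'$
differ from the identity by at most $1/2$ in norm. By the contraction principle
both maps are then diffeomorphisms, and composition with either of them is
bounded on the corresponding spaces $\SL^2$, $\SH^1$ and $\SH^2$. By (i),
\begin{equation}\label{eq:id}
F_w(\bx)=\bx\qquad\text{for }\bx\in G,
\end{equation}
and by (i), (iii) and \eqref{eq:r},
\begin{equation}\label{eq:split}
F_w(x,\hx)=
\begin{cases}
\big(x+s,\widehat F_w(\hx)\big),& x\in B(a,\delta),\\[2pt]
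\big(x+t,\widehat F_w(\hx)\big),& x\in B(b,\delta).
\end{cases}
\end{equation}

\section{Regularity of the eigenfunction}\label{sect:reg}

\begin{lem}\label{lem:family}
There is an analytic function $w\mapsto H_w\in\CB(\SH^2,\SL^2)$ such that
$H_0=H$ and
\[
H_w(u\circ F_w)=(Hu)\circ F_w\qquad\text{for all } u\in\SH^2.
\]
\end{lem}

\begin{proof}
\textit{The Laplacian.} Let $M_w$ be the inverse of the transpose of $F_w'$,
and let $D_{w,i}$, $1\le i\le3N$, be the components of $M_w\nabla$. By the
chain rule, $(\partial_iu)\circ F_w=D_{w,i}(u\circ F_w)$ for $u\in\SH^1$.
Therefore the required identity holds with
\[
H_w=-\sum_{i=1}^{3N}D_{w,i}^2+V\circ F_w .
\]
The matrix $F_w'-I$ is linear in $w$, with values in the Banach algebra of
$\SC^1$ matrix functions that are bounded together with their first
derivatives. By \eqref{eq:neumann}, $M_w$ is analytic with values in this
algebra. Hence $D_{w,i}$ is analytic both in $\CB(\SH^2,\SH^1)$ and in
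$\CB(\SH^1,\SL^2)$, and $D_{w,i}^2$ is analytic in $\CB(\SH^2,\SL^2)$.

\textit{The potential.} Since $V\in\CB(\SH^2,\SL^2)$, it suffices to show that
$V\circ F_w-V$ is analytic with values in $\SL^\infty$. This difference is a
finite sum of terms $U(z+qs+\tilde qt)-U(z)$, where
\begin{equation}\label{eq:z}
(z,q,\tilde q)=(x_k-R_l,\ \alpha_k,\ \beta_k)\quad\text{or}\quad
(x_k-x_j,\ \alpha_k-\alpha_j,\ \beta_k-\beta_j).
\end{equation}
In both cases $|q|,|\tilde q|\le1$, and $q=\tilde q=0$ whenever
$|z|\le\delta$. The latter follows from Lemma \ref{lem:cut}(i) and \eqref{eq:r}
in the first case, and from Lemma \ref{lem:cut}(ii) in the second. Thus the
term vanishes where $|z|\le\delta$. Where $|z|>\delta$, we use Taylor's formula
and \eqref{eq:potan} with $\varepsilon=\delta/2$. For small $w$, uniformly in
$\bx$, this gives
\[
U(z+qs+\tilde qt)-U(z)
=\sum_{|m|+|n|\ge1}\frac{\partial^{m+n}U(z)}{m!\,n!}\,
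q^{|m|}\tilde q^{|n|}\,s^mt^n .
\]
The coefficient of $s^mt^n$ is bounded by $A(2A)^{|m|+|n|}$, as required.
\end{proof}

\begin{thm}\label{thm:psi}
The function $w\mapsto\psi_w=\psi\circ F_w\in\SH^2$ is analytic.
\end{thm}

\begin{proof}
Put $K_w=H_w-E+r^{-1}\one_G$. We have $(H_w-E)\psi_w=0$ by Lemma
\ref{lem:family}, and $\one_G\psi_w=\one_G\psi$ by \eqref{eq:id}. Hence
$K_w\psi_w=r^{-1}\one_G\psi$. The family $K_w\in\CB(\SH^2,\SL^2)$ is analytic,
and $K_0$ is invertible by Lemma \ref{lem:inv}. By \eqref{eq:neumann}, for
small $w$ we obtain
\[
\psi_w=r^{-1}K_w^{-1}(\one_G\psi),
\]
and the right-hand side is analytic.
\end{proof}

\begin{rem}\label{rem:coulomb}
For the potential \eqref{eq:coulomb} one may simply take, following
\cite{Hunziker}, $\alpha_j=\chi(x_j-a)$ and $\beta_j=\chi(x_j-b)$, where
$\chi\in\SC_0^\infty(B(0,r))$ is real and equals $1$ on $B(0,\delta)$. Then
\eqref{eq:id} and \eqref{eq:split} still hold, and only the treatment of the
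potential in Lemma \ref{lem:family} changes. In \eqref{eq:z} we now have
$|q|+|\tilde q|\le C|z|$. Hence
$|z+qs+\tilde qt|^{-1}=|z|^{-1}(1+g_w)^{-1/2}$, where $g_w$ is a polynomial in
$w$ with coefficients in $\SL^\infty$ and $g_0=0$. By the binomial series and
Hardy's inequality, $V\circ F_w$ is analytic in $\CB(\SH^2,\SL^2)$.
\end{rem}

\section{Proof of Theorem \ref{thm:main1}}\label{sect:proof}

By \eqref{eq:split}, the equality
$\psi_w(x,\cdot\,)=\psi(x+s,\widehat F_w(\,\cdot\,))$ holds in
$\SL^2(\R^{3N-3})$ for almost every $x\in B(a,\delta)$. Both sides are
continuous in $x$, so it holds at $x=a$. The same reasoning applies at $b$, and
thus
\[
\psi_w(a,\hx)=\psi\big(a+s,\widehat F_w(\hx)\big),\qquad
\psi_w(b,\hx)=\psi\big(b+t,\widehat F_w(\hx)\big).
\]
The substitution $\hx\mapsto\widehat F_w(\hx)$ in \eqref{eq:den}, whose
Jacobian is positive, now gives
\begin{equation}\label{eq:final}
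\gamma(a+s,b+t)=\int_{\R^{3N-3}}\psi_w(a,\hx)\,\overline{\psi_w(b,\hx)}\,
\det\widehat F_w'(\hx)\,d\hx .
\end{equation}
By Theorem \ref{thm:psi} and \eqref{eq:trace}, the first two factors are
analytic functions of the real parameter $w$ with values in
$\SL^2(\R^{3N-3})$. The third is a polynomial in $w$ with bounded coefficients.
Therefore \eqref{eq:final} is analytic in $w=(s,t)$. Since $(a,b)\in\CD_0$ was
arbitrary, Theorem \ref{thm:main1} is proved, and with it Theorem
\ref{thm:main}. \qed

\begin{rem}
The same substitution yields
$\rho(a+s)=\int|\psi_w(a,\hx)|^2\det\widehat F_w'(\hx)\,d\hx$. So the argument
also recovers the theorem of \cite{FHOS} on the analyticity of $\rho$ off the
nuclei.
\end{rem}

\end{document}
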